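\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\E{\mathbb E}\def\P{\mathbb P}\def\d{\mathrm d}
\def\cyc{\operatorname{cyc}}\def\sgn{\operatorname{sgn}}

\begin{document}

\centerline{\large\bf Conditioned Brownian loop soups}
\centerline{\large\bf and the cycles of the interchange process on a metric graph}

\bigskip
\noindent{\bf Summary.} The cycles of the interchange process on a finely subdivided graph, at the time when they become macroscopic, converge as parametrized curves. The limit is the Brownian loop soup of the metric graph, conditioned to have constant local time and zero total homology. On the circle this holds for every cycle weight $\theta>0$, hence for the loops of the quantum Heisenberg ferromagnet. The limit law is explicit. For example, on $\mathbb Z/n\mathbb Z$ at time $n/L$, the probability that some cycle of the interchange process winds around the circle tends to $e^{-L}$.

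\medskip
\noindent{\bf Keywords.} Perturbed reflecting Brownian motion, loop soup, interchange process, Heisenberg ferromagnet, Kingman's coalescent.

\medskip
\noindent{\bf Mathematics Subject Classification.} 60J65, 60K35, 82B20.
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

Let $B$ be a linear Brownian motion with local time $\mathfrak L$ at zero, and let $\theta>0$. The excursions of the perturbed reflecting Brownian motion $|B|-\mathfrak L/\theta$ above its running infimum form a Brownian loop soup of intensity $\theta$ (Lupu \cite{Lu1}). A\"id\'ekon, Hu and Shi \cite{AHS1} used this to decompose the process at hitting times, with the Poisson--Dirichlet law governing the local times of the loops. In \cite{AHS2}, following Aldous \cite{Al} and Warren and Yor \cite{WY}, they conditioned the soup on its occupation field. We prove that the conditioned soup is the scaling limit of a basic lattice model.

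Let $\Gamma$ be a compact connected metric graph. Replace each edge of length $L$ by a path of $\lfloor\beta L\rfloor$ bonds. This gives a graph with $n\asymp\beta$ sites. Put a particle on each site, named after that site. During $[0,\beta]$, each bond swaps its two particles at rate $1$. Write $X_a(t)$ for the position of particle $a$, and $\pi(a):=X_a(\beta)$. Let $\P_1$ be the law of this \emph{interchange process}, and let $\P_\theta$ have density proportional to $\theta^{\cyc\pi}$, where $\cyc$ counts cycles. The case $\theta=2$ is T\'oth's representation of the spin-$\frac12$ Heisenberg ferromagnet \cite{To}.

Concatenating $X_a,X_{\pi(a)},\dots$ turns each cycle into a loop. Divide distances by $\beta$ and times by $\beta^2$, and call $\mathcal C_\beta$ the resulting family. A cycle with $k$ points has duration $k/\beta$. We let $\beta\to\infty$ and assume:
\[
\text{(H)}\qquad \theta=1\text{ and $\Gamma$ is arbitrary, or }\theta>0\text{ is arbitrary and $\Gamma$ is a circle.}
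\]

\begin{theorem}\label{t:main}
There is a random family $\mathcal U_\theta(\Gamma)$ of continuous unrooted loops, coupled with the $\mathcal C_\beta$, with the following property. For each $\delta>0$, with probability tending to one, some partial matching of $\mathcal C_\beta$ with $\mathcal U_\theta(\Gamma)$ covers all loops of diameter above $\delta$, and matched loops are $\delta$-close both in duration and uniformly (after rooting and linear parametrization by $[0,1]$). The ranked durations converge in $\ell^1$.
\end{theorem}

To describe the limit, take the soup of oriented loops of intensity $\theta$ for the generator $\d^2/\d x^2-1$ on $\Gamma$, and let $\ell$ be its occupation density. Let $\mathcal E$ be the event that $\ell>0$ everywhere and that the homology classes of the loops sum to zero. It has positive probability. Let $\Gamma^\ell$ be $\Gamma$ with length element $\d x/\ell(x)$. Running each loop $\gamma$ with the clock $\int\d t/\ell(\gamma_t)^2$ gives loops on $\Gamma^\ell$ whose total occupation density is $1$.

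\begin{theorem}\label{t:soup}
Given $\mathcal E$ and $\ell$, these loops are distributed as $\mathcal U_\theta(\Gamma^\ell)$.
\end{theorem}

On a line, this transformation is the one that produces the burglars of \cite{WY,AHS2}. Formulas \eqref{e:weight} and \eqref{e:flat} give the law of $\mathcal U_\theta(\Gamma)$ explicitly. They involve Kingman's death process $(D_t)$, which starts from infinity and jumps from $k$ to $k-1$ at rate $c_k:=k(k-1+\theta)$. Here is an example, with $(\theta)_k:=\theta(\theta+1)\cdots(\theta+k-1)$.

\begin{corollary}\label{c:wind}
On $\mathbb Z/n\mathbb Z$ with $n=\lfloor\beta L\rfloor$,
\[
\P_\theta(\text{all cycles have winding number }0)\longrightarrow\frac{1-e^{-\theta L}}{\E[(\theta)_{D_L}/D_L!]}.
\]
The denominator is $1$ for $\theta=1$, and $\sum_{k\ge0}(2k+1)e^{-k(k+1)L}$ for $\theta=2$.
\end{corollary}

Long cycles are Poisson--Dirichlet in mean field (Schramm \cite{Sc}). For the corresponding lattice conjectures and results see \cite{GUW,ES,RI}. In dimension one, Kozma and Sidoravicius found that the mean cycle length on a path is of order $\min(\beta+1,n)$, as reported by Gladkich and Peled \cite{GP}, who located the analogous transition for Mallows permutations. For the Heisenberg chain, the low-temperature free energy is due to Napi\'orkowski and Seiringer \cite{NS}, and classical scaling on rings of length comparable to $\beta$ was predicted by Takahashi, Nakamura and Sachdev \cite{TNS}. Our results describe the curves themselves throughout this window, including their homotopy classes.

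The proof combines a decomposition of the cycles at hitting times with a conservation law for signed intersections. The latter is a loop version of the known fact that the Yangian generator $\sum_{x<y}S_x\times S_y$ commutes with the Heisenberg Hamiltonian up to boundary terms \cite{Be}. Assumption (H) provides estimates at prescribed points of $\Gamma$. We do not treat $\theta\ne1$ on graphs other than the circle.

Here is the plan.

$\bullet$ Section \ref{s:pre} introduces the limit law and identifies it with the conditioned soup.

$\bullet$ Section \ref{s:loc} studies orbits of $\pi$ during a bounded number of steps.

$\bullet$ Section \ref{s:cons} proves the conservation law and bounds the number of macroscopic crossings.

$\bullet$ Section \ref{s:hit} gives the decomposition at hitting times.

$\bullet$ Section \ref{s:lim} proves the results above.

\section{Preliminaries}\label{s:pre}

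We encode a family of loops by its successive crossings of a finite set of intervals. Throughout, $\Theta:=\max(\theta,1/\theta)$.

\subsection{Tours}

A \emph{grid} is a finite set $V\subset\Gamma$ containing the vertices (a circle has one vertex). Its \emph{cells} are the components $e$ of $\Gamma\setminus V$, with lengths $L_e$. A \emph{crossing} of $e$ is a part of a loop that runs inside $e$ from one end to the other.

Suppose each cell is crossed the same finite number $N_e$ of times in both directions. This holds for $\mathcal C_\beta$, since a swap moves one particle each way. Let $N_v$ be the number of crossings ending at $v$. Number the crossings of each oriented cell uniformly at random. The \emph{tour} $\alpha$ maps each crossing to the next one on its loop. It consists of one bijection at each $v$, from the crossings ending at $v$ to those starting there. We may add \emph{marks}: a mark at $v$ is treated as a crossing that starts and ends at $v$.

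A random tour is \emph{$\theta$-uniform} if, given the counts $N$, its law is proportional to $\theta^{\cyc\alpha}$. A $\theta$-uniform marked tour is obtained from an unmarked one by successive \emph{insertions}. A new mark at $v$ follows any given item ending at $v$ with weight $1$, and forms its own cycle with weight $\theta$.

\begin{lemma}\label{l:coarse}
Let $V\subset V'$, and take a $\theta$-uniform $V'$-tour with fixed counts. For a cell $e$ of $V$, let $p_e$ be the law of $N_e$ in a $\theta$-uniform tour of the isolated interval $e$, with the same subdivision and counts. Then the $V$-tour has law proportional to
\begin{equation}\label{e:weight}
\theta^{\cyc\alpha}\prod_e\frac{p_e(N_e)\,(\theta)_{N_e}}{N_e!}\prod_{v\in V}\frac1{(\theta)_{N_v}}.
\end{equation}
\end{lemma}

\begin{proof}
The bijections inside $e$ produce closed cycles, crossings of $e$, and arcs returning to their starting end. Let $z_e(N)$ be the total weight of those with $N$ crossings each way, with a factor $\theta$ per closed cycle. There are $N'_v-N_v$ returning arcs at $v$, and inserting them gives the factor $(\theta)_{N'_v}/(\theta)_{N_v}$. So the law is proportional to $\theta^{\cyc\alpha}\prod z_e(N_e)/\prod(\theta)_{N_v}$. For an isolated interval, $\sum_\alpha\theta^{\cyc\alpha}=N!(\theta)_N$. Hence $p_e(N)\propto z_e(N)N!/(\theta)_N$.
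\end{proof}

\subsection{Kingman's death process}

Put
\[
\lambda_k(m):=\frac{m(m-1)\cdots(m-k+1)}{(m+\theta)_k},\qquad\lambda_k(\infty):=1.
\]
These functions are classical in population genetics \cite{GS}. Since $c_m(\lambda_k(m-1)-\lambda_k(m))=-c_k\lambda_k(m)$,
\begin{equation}\label{e:mom}
\E\lambda_k(D_t)=e^{-c_kt}.
\end{equation}
The $\lambda_k$ span the constants and the functions $1/(m+\theta+i)=\int_0^1u^{m+\theta+i-1}\d u$, $i\ge0$. Their expectations therefore determine a law on $\mathbb N\cup\{\infty\}$. Also
\[
1-\lambda_2(m)=\frac{c_2}{c_1}(1-\lambda_1(m))-\frac{(1+\theta)(2+\theta)}{(m+\theta)_2},
\]
so $\E(1+D_t)^{-2}=O(t^2)$ as $t\to0$. Consequently
\begin{equation}\label{e:var}
\operatorname{Var}\lambda_k(D_t)=O(t^2).
\end{equation}

\begin{lemma}\label{l:alt}
Take a $\theta$-uniform tour of an interval made of $r\ge0$ cells with counts $m_1,\dots,m_r$. Put $k$ marks $+$ at one end and $k$ marks $-$ at the other. If $\sigma$ is the permutation induced on the marks, then
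\[
\E\big[\theta^{-\cyc\sigma}1_{\{\sigma\text{ alternates the signs}\}}\big]=\frac{k!^2}{(\theta)_{2k}}\prod_i\lambda_k(m_i).
\]
In particular, the count $N$ of the whole interval satisfies $\E\lambda_k(N)=\prod_i\lambda_k(m_i)$.
\end{lemma}

\begin{proof}
Both sides are rational in $\theta$, so let $\theta\ge2$ be an integer. Colour the crossings with $\theta$ colours, constant along cycles except that a $+$ turns colour $1$ into $2$ and a $-$ turns $2$ into $1$. A marked cycle has one colouring if it alternates, and none otherwise.

Let $z_0,\dots,z_r$ be independent and uniform on the unit sphere of $\mathbb C^\theta$. A monomial of bidegree $(m,m)$ in $z_0$ has mean $1/(\theta)_m$ times the number of colour-preserving pairings of its factors. Thus, with $f(z):=(z^1\bar z^2)^k$, our expectation is
\[
\E\Big[f(z_0)\overline{f(z_r)}\prod_i|\langle z_{i-1},z_i\rangle|^{2m_i}\Big]\Big/\E\prod_i|\langle z_{i-1},z_i\rangle|^{2m_i}.
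\]
For $r=0$ it equals $k!^2/(\theta)_{2k}$. Each kernel commutes with the unitary group, and $f$ is a spherical harmonic of bidegree $(k,k)$. So $f$ is an eigenfunction, and only $r=1$ remains. There the multinomial formula gives the numerator
\[
\frac{m!^2}{(\theta)_{m+k}^2}\sum_{u\in\mathbb N^\theta,\ |u|=m-k}\frac{(u_1+k)!(u_2+k)!}{u_1!\,u_2!}
=\frac{m!^2\,k!^2\,(\theta+2k)_{m-k}}{(\theta)_{m+k}^2\,(m-k)!}
\]
if $m\ge k$, and zero otherwise. The denominator is $m!/(\theta)_m$, which proves the formula. The last assertion follows by comparing $r$ cells with one cell, using Lemma \ref{l:coarse}.
\end{proof}

Let $\mu_V$ be the probability proportional to \eqref{e:weight} when $p_e$ is the law of $D_{L_e}$.

\begin{lemma}\label{l:crit}
Let consistent $\theta$-uniform tours be given on grids $V=V_0\subset V_1\subset\cdots$. Suppose that, for each cell $e$ of $V$ and each $k$,
\begin{equation}\label{e:crit}
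\prod_{e'\subset e,\ e'\text{ cell of }V_j}\lambda_k(N_{e'})\longrightarrow e^{-c_kL_e}\quad\text{in probability}.
\end{equation}
Then $\mu_V$ is well defined and is the law of the $V$-tour.
\end{lemma}

\begin{proof}
Condition on the $V_j$-counts, and let $w_j$ be the weight \eqref{e:weight}. By Lemma \ref{l:alt} and \eqref{e:mom}, $w_j$ converges pointwise, in probability, to the positive weight $w$ defining $\mu_V$. For two tours $\alpha,\alpha'$, take expectations and limits in
$\P(\alpha\mid\text{counts})\,w_j(\alpha')=\P(\alpha'\mid\text{counts})\,w_j(\alpha)$.
All terms are bounded, so $\P(\alpha)\propto w(\alpha)$.
\end{proof}

\subsection{The Brownian loop soup}

The \emph{piece} of a crossing $c$ runs from the end of the preceding crossing to the end of $c$. Let $\tau_c$ be its duration. The \emph{skeleton} is the tour together with these durations. We call it \emph{flat} if, for all $m\ge0$, all tours $\alpha_0$ and all crossings $c_1,\dots,c_m$,
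\begin{equation}\label{e:flat}
\E\Big[1_{\{\alpha=\alpha_0\}}\prod_{i}\tau_{c_i}\Big]=\int_{\Gamma^m}\mu_{V\cup\{x_1,\dots,x_m\}}\big(\alpha=\alpha_0,\ \forall i:\ x_i\in\text{piece of }c_i\big)\,\d x.
\end{equation}
On the right, one mark is inserted at each $x_i$, and $\alpha$ is the induced $V$-tour. The durations are then bounded by the length of $\Gamma$, so \eqref{e:flat} determines the law.

\begin{proposition}\label{p:soup}
Given $\mathcal E$ and $\ell$, the time-changed soup has a flat skeleton on $\Gamma^\ell$, for each fixed grid.
\end{proposition}

\begin{proof}
We use the standard description of a soup through its trace on $V$ \cite{LJ,We,Lu2}. Given the counts and the local times on $V$, the following are independent:
\begin{itemize}
\item the tour, which is $\theta$-uniform;
\item for each $v$, the proportions of $\ell(v)$ spent after each of the $N_v$ crossings and by the loops without crossings, which are Dirichlet$(1,\dots,1,\theta)$;
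\item the unordered excursions from $V$ and the loops avoiding $V$.
\end{itemize}
The first two statements thus remain true given $\ell$ and $\mathcal E$.

Cut a cell into intervals of length $\varepsilon$, and let $m_\varepsilon(x)$ be the count of the interval containing $x$. For each loop, $\varepsilon$ times its crossing number tends to its local time uniformly in the level \cite{CLPT}. Since $\ell$ is continuous \cite{Lu2}, Dini's theorem gives $\liminf\min_x(\varepsilon m_\varepsilon(x)-\ell(x))\ge0$. Both $\E[\varepsilon m_\varepsilon(x)]$, in the limit, and $\E\ell(x)$ equal $\theta$ times the Green function at $(x,x)$. Hence $\varepsilon m_\varepsilon\to\ell$ in $L^1(\d x\,\d\P)$.

As $\log\lambda_k(m)=-c_k/m+O(m^{-2})$, \eqref{e:crit} holds on $\mathcal E$ with $L_e=\int_e\d x/\ell$. Along a subsequence it holds almost surely, so Lemma \ref{l:crit} applies conditionally on $\ell$. Finally, after the time change, $\tau_c$ is the integral over $\Gamma^\ell$ of the proportion of local time belonging to the piece of $c$. The Dirichlet means are the insertion probabilities, which gives \eqref{e:flat}.
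\end{proof}

\section{Orbits during a bounded number of periods}\label{s:loc}

From now on $\P=\P_\theta$. We realize $\P_1$ by placing \emph{contacts} at rate $2$ on each bond, each being a swap with probability $\frac12$. Two particles \emph{meet} when they occupy the two ends of a contact. \emph{Flipping} that contact changes its state. This exchanges the remaining trajectories of the two particles, leaves all other trajectories unchanged, and multiplies $\theta^{\cyc\pi}$ by $\theta^{\pm1}$. An involution that acts by flips preserves $\P_1$.

The \emph{strand} of $a$ follows particle $\pi^ia$ during period $i\in\mathbb Z$. Two strands meet if their particles of the same period meet. Let $R_a$ be the maximal distance from $a$ reached by $X_a$.

\begin{lemma}\label{l:loc}
{\rm(i)} $\displaystyle\lim_{A\to\infty}\limsup_\beta\frac1\beta\sum_{d>A\sqrt\beta}d\,\max_a\P(R_a\ge d)=0$. In particular, for each $\delta>0$, the expected number of particles with $R_a\ge\delta\beta$ tends to $0$.

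{\rm(ii)} Let the site $v$ be a vertex, or at distance at least $\delta\beta$ from the vertices. Let $a_1,\dots,a_p$ be distinct sites whose positions relative to $v$, divided by $\sqrt\beta$, converge. Fix $T$. With probability tending to one, the sites $\pi^ia_l$, $|i|\le T$, are distinct. Rescaled, they converge in law to independent two-sided Brownian motions on the infinite star at $v$, taken at integer times. If $\theta=1$, the rescaled strands converge as paths.
\end{lemma}

\begin{proof}
\emph{The case $\theta=1$.} Each particle is a simple random walk, so $\P(R_a\ge d)\le C\beta^2d^{-4}$, which gives (i).

For (ii) we may work on the infinite star, at an exponentially small cost. Its heat kernel satisfies $q_t\le C(1+t)^{-1/2}$ and $\|q_t(x,\cdot)-q_t(y,\cdot)\|_1\le C(1+t)^{-1/2}$ for neighbours $x,y$. Both follow by splitting $q_t$ into the walk killed at the centre and a part symmetric in the legs.

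Let $P_t$ be the kernel of $r$ particles and $Q_t$ that of $r$ independent walks. We compare them as in \cite{An}. Their generators differ by a mixed second difference for each adjacent pair. On $Q_s\varphi$ with $|\varphi|\le1$, this difference is $O(1/(1+s))$. Liggett's inequality \cite[Proposition VIII.1.7]{Li} states that $P_tf\le Q_tf$ for bounded symmetric positive definite $f$. Applied to $f(y,z)=\sum_{\text{bonds }b}1_{y\in b}1_{z\in b}$, it bounds the probability that two particles are adjacent at time $u$ by $C(1+u)^{-1/2}$. Duhamel's formula now gives
\[
\sup_x\|P_t(x,\cdot)-Q_t(x,\cdot)\|_1=O(t^{-1/2}\log t).
\]
So $r$ given particles converge to independent Brownian motions.

Let $F\in[0,1]$ depend on their paths up to time $s=(1-\eta)\beta$. Symmetry of the kernels and the bounds $Q_s,Q_{\eta\beta}=O(\beta^{-r/2})$ give
\[
\E_x[F;X(\beta)=y]=\E_x[F\,P_{\eta\beta}(y,X(s))]\ge\E_x[F\,Q_{\eta\beta}(y,X(s))]-o(\beta^{-r/2}).
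\]
Prescribing distinct values for the $\pi^ia_l$ is an event of this form. Sum over these values, and use the local limit theorem for $q_t$ and Fatou's lemma. For continuous $F$, the lower limit of the expectation is at least its Brownian value. Total masses are one, so we get distinctness, and convergence outside the last fraction $\eta$ of each period. Time reversal gives tightness on those last fractions, and $\eta$ is arbitrary.

\emph{The circle.} Let $H$ be the relative entropy of $\P_\theta$ with respect to $\P_1$, and $q=\lceil\Theta^2\rceil$. By Jensen's inequality,
\[
H\le\log\E_1q^{\cyc\pi}=\log\operatorname{Tr}e^{-\beta\sum_b(1-T_b)},
\]
where $T_b$ transposes two factors of $(\mathbb C^q)^{\otimes n}$. Deleting bonds increases the trace. Cut the circle into $O(\beta^{3/4})$ paths of size $w\le\beta^{1/4}$. On each, the symmetric tensors have dimension at most $(w+1)^q$, and the spectral gap is $2-2\cos(\pi/w)\ge4/w^2$ \cite{Ba}. Each trace is at most $(w+1)^q+q^we^{-4\sqrt\beta}$. Hence $H=O(\beta^{3/4}\log\beta)$.

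Under $\P_\theta$, bond $b$ swaps at a predictable rate $h_b(t)\in[\Theta^{-1},\Theta]$. Girsanov's formula gives
\begin{equation}\label{e:ent}
\E\sum_b\int_0^\beta(h_b(t)-1)^2\,\d t\le CH.
\end{equation}
The displacement of a particle is a martingale, whose supremum has fourth moment $O(\beta^2)$, plus a drift. By \eqref{e:ent} and rotation invariance, the supremum of the drift has second moment $O(\beta H/n)=o(\beta)$. This proves (i).

Let $F(\pi)$ change by at most $1$ under any transposition, and consider its conditional expectation under $\P_1$ at time $t$. A swap changes it by at most the probability that the two particles do not meet again, since otherwise we can flip their next meeting. That probability is $O((1+\beta-t)^{-1/2})$. Dynkin's formula, Cauchy--Schwarz and \eqref{e:ent} yield
\[
|\E_\theta F-\E_1F|\le C\sqrt{Hn\log\beta}=o(n).
\]
Up to a constant, this applies to the sum over all rotations of a bounded function of $(\pi^ia_l)_{|i|\le T,\,l\le p}$. So (ii) passes from $\P_1$ to $\P_\theta$.
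\end{proof}

We shall use (ii) through recurrence. Take two strands started at distance $O(\sqrt\beta)$ from $v$, and fix $T_0$. If $T$ is large, then with high probability, between periods $T_0$ and $T$, both visit $v$ and afterwards meet. Indeed they change order on a leg, which forces a swap. The same is true backwards in time. On the circle, (i) allows us to read these events from the positions at integer times.

\section{A conservation law}\label{s:cons}

Let $W$ be a set of consecutive sites in an edge, at distance at least $\delta\beta$ from the vertices. We identify it with an interval of $\mathbb Z$. Let $\mathcal M$ be a set of sites, called marks, and $\sigma$ the first-return map of $\pi$ to $\mathcal M$. For $j\in\mathcal M$, the \emph{segment} $S_j$ consists of $j,\pi j,\dots$, up to but excluding $\sigma j$.

Given uniformly bounded functions $\psi_j(\sigma)$, put $\psi(a):=\psi_j(\sigma)$ on $S_j$, and $\psi(a):=0$ on unmarked cycles. We compare the values of
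\[
g(x):=\E[G\,\psi(x)]
\]
at sites $x<x'$ with $[x,x'+\sqrt\beta]\subset W$, in two cases.
\begin{itemize}
\item[(A)] $\mathcal M=W^c$, $G=1$, and the distance from $\{x,x'\}$ to $\mathcal M$ is much larger than $\sqrt\beta$.
\item[(B)] $\mathcal M\subset W$ has bounded size. The bounded variable $G$ depends on the swaps at distance more than $\delta\beta$ from $W$. It vanishes unless a given interval $I_0$ of the same edge, disjoint from $W$, has no crossing.
\end{itemize}

If a particle visits $W$ but starts outside, give its start the coordinate $-\infty$ or $+\infty$, according to the end through which it first enters. Treat its endpoint likewise, using its last exit. In case (A), only the extremities of a segment lie outside $W$. In case (B), on $\{G\ne0\}$, a loop re-enters $W$ through the end by which it left, and we give that coordinate to the particles in between. So coordinates are consistent along each segment that visits $W$. The other segments play no role.

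Let $s_j(b)$ and $s'_j(b)$ be the signs of $b$ minus the first and last coordinate of $S_j$. Let $J_j:=(s_j-s'_j)/2$ be its net current. Write $\sigma_{jk}:=\sigma\circ(j\,k)$ and
\[
\kappa_{jk}:=\theta^{\cyc\sigma_{jk}-\cyc\sigma}\big(\psi_j(\sigma_{jk})-\psi_k(\sigma_{jk})\big).
\]
Set $\Phi:=0$ on unmarked cycles and, for $b\in S_j$,
\[
\Phi(b):=\theta\,\psi_j(\sigma)\frac{s_j(b)+s'_j(b)}2+\sum_{k\ne j}J_k(b)\,\kappa_{kj}.
\]

\begin{proposition}\label{p:cons}
Let $c$ be the average of the indicators of $(x+i,x'+i]$ over $0\le i<\sqrt\beta$. In both cases, uniformly,
\[
g(x)-g(x')=\frac1\beta\sum_bc(b)\,\E[G\,\Phi(b)]+o(1).
\]
\end{proposition}

\begin{proof}
\emph{Step 1: removing a swap.} Let $\rho(x)$ be the time average of $\E[G\psi(a)]$, where $a$ is the particle at $x$ at time $t$. Define an antisymmetric kernel as follows. If $a\in S_j$ and $b\in S_k$ with $j\neq k$, let $\kappa(a,b):=\kappa_{jk}$. If $a$ precedes $b$ in $S_j$, let $\kappa(a,b):=\theta\psi_j(\sigma)$. If either lies on an unmarked cycle, let $\kappa(a,b):=0$. Mecke's formula gives
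\[
\beta\big(\rho(y)-\rho(y+1)\big)=\E\Big[G\sum_{\text{swaps on }(y,y+1)}\kappa(\text{right mover},\text{left mover})\Big].
\]
Indeed, removing a swap between two segments replaces $\sigma$ by $\sigma_{jk}$. Removing one within a segment puts the later passage on a new unmarked cycle. In the remaining cases, the two passages have equal $\psi$ after the removal.

Let $\nu(a,b)$ count the swaps of $a$ with $b$ between sites $x$ and $x'$, with sign $+$ when $a$ moves right. Summing over $y$,
\begin{equation}\label{e:mecke}
\beta\big(\rho(x)-\rho(x')\big)=\tfrac12\sum_{a,b}\E[G\,\kappa(a,b)\nu(a,b)].
\end{equation}

\emph{Step 2: the telescoping part.} Put
\[
\chi:=1_{[-\infty,x]},\qquad d:=\chi-\chi\circ\pi,\qquad\bar\chi:=\tfrac12(\chi+\chi\circ\pi),\qquad \omega(y,z):=\tfrac12\sgn(y-z)\chi(y)\chi(z),
\]
\[
M_x(a,b):=\omega(\pi a,\pi b)-\omega(a,b)+\tfrac12\big(d(a)\bar\chi(b)-d(b)\bar\chi(a)\big),\qquad M:=M_{x'}-M_x.
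\]
Then $M(a,b)=0$ if either particle avoids $W$. Hence $M(a,b)$ depends only on the trajectories of $a$ and $b$. Let $\mathcal B_x$ be the set of particles that use the bond $(x,x+1)$.

Consider two particles on a line. If $b$ stays to the right of $x$, then $M_x=0$. If $b$ stays in $(-\infty,x]$, then $\omega(X_a,X_b)$ jumps by $\pm1$ at their swaps, by $-\frac12$ when $a$ leaves this half-line and by $\frac12$ when $a$ returns. In both cases $M_x$ is the signed number of their swaps left of $x$. Therefore $\nu(a,b)=M(a,b)$, unless
\begin{equation}\label{e:supp}
a,b\in\mathcal B_x,\quad\text{or}\quad a,b\in\mathcal B_{x'},\quad\text{or}\quad\max(R_a,R_b)\ge\delta\beta.
\end{equation}

The set $\pi S_j$ is $S_j$ with its start replaced by its end. For $b\le x$ we have $\omega(y,b)-\frac12\chi(y)=-\frac12(1+\sgn(b-y))$. Hence, for $j\ne k$,
\[
\sum_{a\in S_j,\,b\in S_k}M_x(a,b)=\sum_{b\in S_k,\,b\le x}J_j(b)-\sum_{a\in S_j,\,a\le x}J_k(a)+O(1).
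\]
For one segment $y_0,\dots,y_{r-1}$ ending at $y_r$, use $\bar\chi^2=\bar\chi-|d|/4$ to get
\begin{align*}
\sum_{p<q<r}M_x(y_p,y_q)&=\sum_{0<p<r}\big(\omega(y_p,y_r)-\omega(y_0,y_p)\big)+\frac{\chi(y_0)+\chi(y_r)-2}2\sum_{S_j}\bar\chi+\frac14\sum_{S_j}|d|\\
&=\sum_{b\in S_j,\,b\le x}\frac{s_j(b)+s'_j(b)}2+\frac14\sum_{S_j}|d|+O(1).
\end{align*}
The terms $O(1)$ involve only extremities. In case (A) they are the same for $x$ and $x'$. In case (B) there are boundedly many. So $\frac12\sum\kappa M=\sum_{x<b\le x'}\Phi(b)$, up to an error of mean $O(\sqrt\beta)$ by Lemma \ref{l:loc}(i).

\emph{Step 3: the remainder.} For $a\ne b$, let $p,q\ge1$ be least such that their strands meet in periods $-p$ and $q$. Let $\mathcal D(a,b)$ be the event that $p,q$ exist, that the particles $\pi^ia,\pi^ib$, $-p\le i\le q$, are distinct and unmarked, and that the first meetings in these two periods lie within $\delta\beta$ of $W$.

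Flipping these two meetings is an involution of $\mathcal D(a,b)$. It conjugates $\pi$ by $\prod_{-p<i\le q}(\pi^ia\ \pi^ib)$. It therefore preserves $\P$ and $\sigma$, exchanges $\psi(a)$ with $\psi(b)$, and changes the sign of $\kappa(a,b)$. It leaves $G$, $X_a$ and $X_b$ unchanged. Thus $G\kappa(\nu-M)$ has integral zero on $\mathcal D(a,b)$.

On the complement, consider the meetings of $a$ and $b$ between sites $x$ and $x'$. If there are at least two, flip the first and the last. This involution preserves $\pi$, $\P$, $G$ and $\mathcal D(a,b)$, and reverses the signs of the intermediate swaps. The average of $\nu$ and its image is at most $2$ in absolute value. Consequently
\[
\big|\E[G\kappa(a,b)(\nu-M)(a,b)]\big|\le C\,\P\big(\mathcal D(a,b)^c\text{ and }\eqref{e:supp}\big).
\]
The sum over $a,b$ is $o(\beta)$. Indeed, Lemma \ref{l:loc}(i) handles the third alternative in \eqref{e:supp}. For large $A$, it also handles pairs in $\mathcal B_x$ with a member farther than $A\sqrt\beta$ from $x$. On the remaining $O(A^2\beta)$ pairs, $\P(\mathcal D^c)$ tends to zero on average, by Lemma \ref{l:loc}(ii). Here marks are out of reach in $T$ periods in case (A), and are reached from only $O(T)$ sites in case (B). The same applies at $x'$.

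\emph{Step 4: returning to time zero.} The involution of $\mathcal D(a,x)$ gives
\[
|\rho(y)-g(x)|\le\frac C\beta\int_0^\beta\sum_{a\ne x}\P\big(X_a(t)=y,\ \mathcal D(a,x)^c\big)\,\d t.
\]
The average over $x\le y<x+\sqrt\beta$ tends to zero, as in Step 3. Averaging \eqref{e:mecke} over $(x+i,x'+i)$ completes the proof.
\end{proof}

\begin{corollary}\label{c:tight}
The number of crossings of any fixed interval by $\mathcal C_\beta$ is tight. The mean total duration of the loops of diameter below $\varepsilon$ is $O(\varepsilon)+o(1)$.
\end{corollary}

\begin{proof}
Use case (A), with $W$ of length $\varepsilon\beta$ in the interior of the interval. Take $x,x'$ at distance $K_\beta\sqrt\beta$ from its ends. If $K_\beta\to\infty$ slowly, the cycle of $x$ leaves $W$ with probability $1-o(1)$. For $\psi_j\equiv1$ we have $|\Phi|\le\theta$. So the cycle of any $b\in[x,x']$ leaves $W$ with probability at least $1-\theta\varepsilon-o(1)$. This gives the second assertion. It also gives $\E(1-m)\le\theta\varepsilon+o(1)$, where $m$ is the proportion of $W$ covered by segments.

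Now let $\psi_j$ indicate that $j$ lies within $\delta\beta$ to the left of $W$. With probability tending to one all $R_a$ are $o(\beta)$. On this event $\mathcal R$, the same number $N$ of segments traverse $W$ in each direction, and $N$ bounds the number of crossings each way. Moreover $\Phi\ge N/\Theta-\theta$ on segments. Outside $\mathcal R$, a negative term $J_k\kappa_{kj}$ requires $R_k\ge\delta\beta$, and such particles have vanishing mean number. Proposition \ref{p:cons} gives $\E[Nm;\mathcal R]\le\Theta(\varepsilon^{-1}+\theta)+o(1)$, with $m$ computed on the sites where $c=1$. Thus
\[
\limsup\P(N>u)\le2\theta\varepsilon+2\Theta(\varepsilon^{-1}+\theta)/u.
\]
Let $u\to\infty$, then $\varepsilon\to0$.
\end{proof}

\section{Decomposition at hitting times}\label{s:hit}

Fix a grid, some of its cells, and finitely many distinct marked sites at bounded distance from grid points. The \emph{items} are the marks and the crossings of the chosen cells. Number the crossings by the time in $[0,\beta)$ at which they end. Let $\alpha$ map each item to the next one to end on its loop.

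\begin{proposition}\label{p:hit}
Let $i,j$ be two items ending at the same grid point $v$. Let $G$ be a bounded function of the swaps at distance more than $\delta\beta$ from $v$. For all counts $N$ and all $\alpha_0$, with $\alpha_1=\alpha_0\circ(i\,j)$,
\[
\theta^{-\cyc\alpha_0}\E[G;N,\alpha=\alpha_0]-\theta^{-\cyc\alpha_1}\E[G;N,\alpha=\alpha_1]\longrightarrow0.
\]
\end{proposition}

\begin{proof}
Take $\delta$ small. Call a point of a loop \emph{inner} if the loop has come within $K\sqrt\beta$ of $v$ since it was last at distance $\delta\beta$, or never goes that far. An \emph{entry} is a point where a loop becomes inner. By Corollary \ref{c:tight}, the number of entries is tight, uniformly in $K$.

We claim that for suitable $K$ and $T$ the following holds with probability as close to one as desired, for large $\beta$. Any two strands started from entries or from marks near $v$ use distinct particles up to period $T$, pass no further mark, both visit $v$, and afterwards meet by period $T$.

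For fixed $K,T$, the first two properties hold with probability tending to one. Indeed, by Lemma \ref{l:loc}(i), successive entries are more than $T$ periods apart. Also, for a given site $b$ near $v$, the strand of $b$ visits $v$ before period $-T$ without going far in between. So it is inner during periods $-T,\dots,T$, and contains no entry there.

Entries are selected by the configuration, so Lemma \ref{l:loc} does not apply to them directly. On each leg at $v$, choose two pairs of unmarked \emph{guard} sites, each pair at distances about $(K\pm u)\sqrt\beta$. Take $u$ so large that, with high probability, the guards stay on their sides of level $K\sqrt\beta$ during period $0$. Take $T_0$ so that each pair changes order by period $T_0$. Then take $K>u$ so large that, if $v$ does not have degree two, the guards stay on their leg until then. A strand entering on that leg starts between two guards, so it meets one of them by period $T_0$.

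Given two strands, assign a separate pair of guards to each one that starts from an entry. Flip its first meeting with one of its guards. These flips concern disjoint sets of inner particles. They preserve the entries, and can be undone once the two starting points are known. If there are at most $m$ entries and marks, this map is at most $m^2$-to-one, and changes weights by a factor at most $\Theta^2$.

In the image, two strands started from guards or marks run through the particles of the original strands in periods $T_0+1,\dots,T$. So failure of the claim produces failure of recurrence, in those periods, for two sites from a fixed finite list. By Lemma \ref{l:loc}, this has arbitrarily small probability when $T$ is large. The claim follows.

Represent a crossing by the last entry before its end, and a mark by itself. For $i$ and $j$, flip the first meeting that occurs after both strands have visited $v$. This is an involution on the event that the meeting occurs by period $T$, and that until then the strands use distinct particles, pass no mark and stay within $\delta\beta$ of $v$. It preserves $G$, the ends of the crossings, and the loops without items. It replaces $\alpha$ by $\alpha\circ(i\,j)$, which proves the proposition.
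\end{proof}

With probability tending to one, the strand of each mark, followed backwards, visits its grid point before going far. So when all cells are chosen, $\alpha$ is a marked tour. Any two tours with the same counts differ by transpositions as above. Hence \emph{every limit point of the marked tour is $\theta$-uniform}.

\section{The scaling limit}\label{s:lim}

\begin{lemma}\label{l:cell}Let $[y,z]$ and $I_0$ be disjoint closed intervals in the interior of an edge, and let $N$ be the count of $[y,z]$. Let $G$ be a bounded function of the swaps outside a fixed neighbourhood of $[y,z]$, vanishing when $I_0$ is crossed. Then
\[
\E[G\lambda_k(N)]=e^{-c_k(z-y)}\,\E G+o(1).
\]
\end{lemma}

\begin{proof}
Put $k$ marks $+$ followed by $k$ marks $-$ on consecutive sites next to $y$. Move the marks $-$ one at a time to sites next to $z$. We follow the expectation of $G\,\theta^{-\cyc}1_{\{\text{alternating}\}}$, evaluated on the permutation induced on all $2k$ marks.

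As a function of the moving mark, this is a function $g$ of case (B). Here $\mathcal M$ consists of the other $2k-1$ marks. Call $\sigma$ good if it has no link $--$. It then has exactly one link $++$, starting from a mark denoted $*$. We have $\psi_j(\sigma)=\theta^{-\cyc\sigma}1_{\{\sigma\text{ good},\ j=*\}}$.

Inspection of the signs shows that $\psi_j(\sigma_{jl})\ne0$ exactly when $\sigma$ is good and either $j=*$ and $l$ starts a link $-+$, or $l=*$ and $j$ starts a link $+-$. Suppose $q$ marks have already been moved. Between $y$ and $z$ we have $J_*=0$ and $s_*=s'_*=1$. The links $+-$ carry total current $q$, and the links $-+$ carry $-q$. Therefore $\Phi=(2q+\theta)\psi$, except at boundedly many sites.

By Proposition \ref{p:cons} and Gronwall's lemma, this move multiplies $g$ by $e^{-(2q+\theta)(z-y)}$, up to $o(1)$. The rates add up to $\sum_{q<k}(2q+\theta)=c_k$.

On $\{G\neq0\}$, a loop can pass from $y$ to $z$ only through $[y,z]$. So the marks and the crossings of $[y,z]$ form a tour of an isolated interval. By Proposition \ref{p:hit} and Lemma \ref{l:alt}, the initial and final expectations are $k!^2/(\theta)_{2k}$ times $\E G$ and $\E[G\lambda_k(N)]$ respectively, up to $o(1)$.
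\end{proof}

\begin{proposition}\label{p:skel}
For every grid $V$, the skeleton of $\mathcal C_\beta$ converges in law to a flat skeleton.
\end{proposition}

\begin{proof}
By Corollary \ref{c:tight}, we may pass to a subsequence along which the tours on all dyadic refinements of $V$ converge. The limits are consistent and $\theta$-uniform. We verify \eqref{e:crit}. By multiplicativity, it suffices to consider a cell $e$ short enough that its edge contains a dyadic interval $I_0$ at positive distance from $e$ and from the vertices.

Condition on the counts of a grid that subdivides $e$ finely and $I_0$ into two halves. Suppose at most $m$ crossings end at the midpoint of $I_0$. With probability at least $1/(m!\,\Theta^m)$, the bijection there sends each of them back into its own half. Then $I_0$ is uncrossed. This event thus has positive probability. Since the counts of the halves are finite, it is enough to prove \eqref{e:crit} conditionally on it.

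Divide $e$ into cells of length $\varepsilon$. On the circle, the position of the vertex is immaterial. Lemma \ref{l:cell} shows that, given that $I_0$ is uncrossed, the counts of the even-numbered cells are independent copies of $D_\varepsilon$. So are those of the odd-numbered cells. If $\theta=1$, the count of a cell depends only on the swaps inside it. All counts are then independent, with a law that does not depend on the position of the cell. The same conclusion therefore holds, including for cells touching a vertex.

By \eqref{e:mom} and \eqref{e:var}, the even and odd products each tend to $e^{-c_kL_e/2}$ in $L^2$. This proves \eqref{e:crit}. By Lemma \ref{l:crit}, the tour converges to $\mu_V$, for every $V$.

Up to $1/\beta$, the duration $\tau_c$ is $1/\beta$ times the number of sites occupied by the piece of $c$ at time zero. So the left side of \eqref{e:flat} is, up to $o(1)$, an integral over $x\in\Gamma^m$ of the probability that marks at $x_1,\dots,x_m$ fall in the prescribed pieces. For distinct $x_i\notin V$, this event is read from the marked tour on $V\cup\{x_1,\dots,x_m\}$. That tour converges by the first part and Proposition \ref{p:hit}. Dominated convergence gives \eqref{e:flat}.
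\end{proof}

\begin{proof}[Proof of Theorems \ref{t:main} and \ref{t:soup}]
We first check that all durations in a flat skeleton are positive. Restrict the $x_i$ in \eqref{e:flat} to one cell $e$. The product form \eqref{e:weight} shows that, given the tour, the law of the times spent in $e$ by the pieces depends on the lengths only through $L_e$. In the soup of Proposition \ref{p:soup}, a crossing of $e$ spends positive time in $e$. Applying this to small cells, we get the same property in every flat skeleton, for a set of lengths $L_e$ accumulating at zero. Every cell contains a subcell of such a length, which gives positivity.

Take nested grids with mesh tending to zero. By Proposition \ref{p:skel} and Skorokhod's theorem, all their skeletons converge under one coupling. For each grid, replace a loop by the step function that records the last grid point reached by a crossing. In the limit these functions are uniformly Cauchy. Their jumps are at most the mesh, since durations are positive. They therefore converge to continuous loops, and these form $\mathcal U_\theta(\Gamma)$.

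A discrete loop is also within one mesh of its step function, and every loop of diameter above twice the mesh has a crossing. Convergence of the skeletons thus gives the matching. Convergence in $\ell^1$ follows from the second part of Corollary \ref{c:tight}. Finally, the skeletons determine the loops, so Proposition \ref{p:soup} gives Theorem \ref{t:soup}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{c:wind}]
Take a grid with one point. By \eqref{e:weight}, its count $N$ has the law of $D_L$ biased by $(\theta)_N/N!$. Given $N$, the tour is a permutation of $N$ positive and $N$ negative crossings, with probability $\theta^{\cyc}/(\theta)_{2N}$. The winding number of a loop is the sum of its signs.

There are $(2m-1)!$ cycles on $m$ given crossings of each sign. So the permutations whose cycles all have sum zero have total weight
\[
N!^2\,[t^N]\exp\Big(\theta\sum_{m\ge1}\binom{2m}m\frac{t^m}{2m}\Big)=N!^2\,[t^N]\,C(t)^\theta=N!^2\frac{\theta}{2N+\theta}\binom{2N+\theta}N,
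\]
where $C$ is the Catalan series. Dividing by $(\theta)_{2N}$ and multiplying by the bias leaves $\theta/(N+\theta)=1-\lambda_1(N)$. Now \eqref{e:mom} gives the numerator $1-e^{-\theta L}$. For $\theta=2$ the denominator is $1+\E D_L$, and $\E D_L=\sum_{k\ge1}(2k+\theta-1)e^{-c_kL}$ \cite{Ta}.
\end{proof}

\begin{thebibliography}{99}\small
\bibitem{AHS1} E. A\"id\'ekon, Y. Hu, Z. Shi. Path decompositions of perturbed reflecting Brownian motions. arXiv:2005.09880.
\bibitem{AHS2} E. A\"id\'ekon, Y. Hu, Z. Shi. The stochastic Jacobi flow. arXiv:2306.12716.
\bibitem{Al} D. Aldous. Brownian excursion conditioned on its local time. \emph{Electron. Commun. Probab.} 3 (1998).
\bibitem{An} E. Andjel. Finite exclusion process and independent random walks. \emph{Braz. J. Probab. Stat.} 27 (2013).
\bibitem{Ba} R. Bacher. Valeur propre minimale du laplacien de Coxeter pour le groupe sym\'etrique. \emph{J. Algebra} 167 (1994).
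\bibitem{Be} D. Bernard. An introduction to Yangian symmetries. \emph{Int. J. Mod. Phys. B} 7 (1993).
\bibitem{CLPT} R. Chacon, Y. Le Jan, E. Perkins, S. J. Taylor. Generalised arc length for Brownian motion and L\'evy processes. \emph{Z. Wahrsch. Verw. Gebiete} 57 (1981).
\bibitem{ES} D. Elboim, A. Sly. Infinite cycles in the interchange process in five dimensions. arXiv:2211.17023.
\bibitem{GP} A. Gladkich, R. Peled. On the cycle structure of Mallows permutations. \emph{Ann. Probab.} 46 (2018).
\bibitem{GUW} C. Goldschmidt, D. Ueltschi, P. Windridge. Quantum Heisenberg models and their probabilistic representations. \emph{Contemp. Math.} 552 (2011).
\bibitem{GS} R. Griffiths, D. Span\`o. Diffusion processes and coalescent trees. In \emph{Probability and Mathematical Genetics}, Cambridge, 2010.
\bibitem{RI} Infinite cycles and the Poisson--Dirichlet law for random interchange. Preprint, arXiv:2612.42698.
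\bibitem{LJ} Y. Le Jan. \emph{Markov Paths, Loops and Fields}. Lecture Notes in Math. 2026, Springer, 2011.
\bibitem{Li} T. Liggett. \emph{Interacting Particle Systems}. Springer, 1985.
\bibitem{Lu2} T. Lupu. From loop clusters and random interlacements to the free field. \emph{Ann. Probab.} 44 (2016).
\bibitem{Lu1} T. Lupu. Poisson ensembles of loops of one-dimensional diffusions. \emph{M\'em. Soc. Math. Fr.} 158 (2018).
\bibitem{NS} M. Napi\'orkowski, R. Seiringer. Free energy asymptotics of the quantum Heisenberg spin chain. arXiv:1912.01967.
\bibitem{Sc} O. Schramm. Compositions of random transpositions. \emph{Israel J. Math.} 147 (2005).
\bibitem{TNS} M. Takahashi, H. Nakamura, S. Sachdev. Universal low-temperature properties of quantum and classical ferromagnetic chains. arXiv:cond-mat/9602114.
\bibitem{Ta} S. Tavar\'e. Line-of-descent and genealogical processes, and their applications in population genetics models. \emph{Theor. Popul. Biol.} 26 (1984).
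\bibitem{To} B. T\'oth. Improved lower bound on the thermodynamic pressure of the spin 1/2 Heisenberg ferromagnet. \emph{Lett. Math. Phys.} 28 (1993).
\bibitem{WY} J. Warren, M. Yor. The Brownian burglar: conditioning Brownian motion by its local time process. \emph{S\'eminaire de Probabilit\'es} XXXII (1998).
\bibitem{We} W. Werner. On the spatial Markov property of soups of unoriented and oriented loops. \emph{S\'eminaire de Probabilit\'es} XLVIII (2016).
\end{thebibliography}

\end{document}
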